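\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Tr{\operatorname{Tr}}
\def\fix{\operatorname{fix}}
\def\Ze{Z_{\rm RSOS}^{\rm even}}
\def\Zo{Z_{\rm RSOS}^{\rm odd}}
\def\Zet{Z_{\rm RSOS}^{{\rm even},Z_2}}
\def\Zot{Z_{\rm RSOS}^{{\rm odd},Z_2}}
\def\Zc{Z_{\rm cluster}}

\begin{document}

\title{Potts--RSOS relations on a torus from a single trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the identities of Richard and Jacobsen between
Potts and RSOS partition functions on a torus, for all sizes and all
temperatures. In any representation of the periodic Temperley-Lieb algebra,
the partition function differs from its dual by one and the same function,
multiplied by a constant that depends on the representation. This follows
from the defining relations and the cyclicity of the trace. For the Potts
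and RSOS models, twisted or not, the constant is found by counting fixed
points, so the topology of the clusters need not be analysed. The one
identity that is specific to $Q=3$ follows from a change of basis.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Consider the $Q$-state Potts model on a square lattice of width $L\ge1$ and
length $N\ge1$, wrapped on a torus, with $E=2LN$ edges. Each edge has the
weight $1+v\,\delta(s,\tilde s)$, where $s$ and $\tilde s$ are the spins at
its ends and $v=Q^{1/2}x$. Multiplying out these weights gives \cite{FK}
\beq
 \Zc(x)=\sum_{\cal C} v^{|{\cal C}|}\,Q^{c({\cal C})},
 \label{FK}
\eeq
where ${\cal C}$ runs over the sets of edges and $c({\cal C})$ counts the
clusters, isolated vertices included. This polynomial in $x$ and $Q^{1/2}$
defines the model when $Q$ is not an integer.

The spin model and its RSOS counterpart are both built from matrices $e_j$,
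indexed modulo $2L$, that obey the periodic Temperley-Lieb relations
\cite{TL}
\beq
 e_j^2=Q^{1/2}e_j,\qquad
 e_je_{j\pm1}e_j=e_j\quad(\mbox{if } L\ge2),\qquad
 e_je_k=e_ke_j\quad(\mbox{if } k\not\equiv j\pm1).
 \label{TL}
\eeq
By a representation we mean any such family of finite matrices, with
$Q\ne0$. Its transfer matrix and partition function are
\beq
 T(x)=Q^{L/2}\prod_{i=1}^L(x+e_{2i-1})\prod_{i=1}^L(1+x\,e_{2i}),
 \qquad Z(x)=\Tr T(x)^N .
 \label{TM}
\eeq
We need two standard representations \cite{Baxter,Pasquier}, each with a
twist $\sigma$ along a seam running the length of the lattice.

In the {\em spin representation}, $Q$ is a positive integer and $\sigma$
permutes the $Q$ spin values. The basis states are $(s_1,\ldots,s_L)$, we
put $s_{L+1}=\sigma(s_1)$, and
\beq
 e_{2i-1}=Q^{-1/2}J_i,\qquad e_{2i}=Q^{1/2}\,\delta(s_i,s_{i+1}),
 \label{spin}
\eeq
where $J_i$ acts on the $i$th spin as the matrix with all entries $1$. Since
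$Q^{1/2}(x+e_{2i-1})=v+J_i$ and $1+xe_{2i}=1+v\,\delta(s_i,s_{i+1})$,
Eq.~(\ref{TM}) reproduces the edge weights. We write $Z_{\rm spin}$ for the
untwisted partition function, and $Z_{\rm spin}^{Z_2}$ when $Q=3$ and
$\sigma$ is a transposition.

In the {\em RSOS representation}, $Q^{1/2}=2\cos(\pi/p)$ for an integer
$p\ge3$. The basis states are sequences $(h_j)_{j\in\mathbb Z}$ of heights
in $\{1,\ldots,p-1\}$, with $|h_{j+1}-h_j|=1$ and $h_{j+2L}=\sigma(h_j)$.
Here $\sigma$ is the identity or, for even $p$, the reflection
$h\mapsto p-h$, which we signal by a superscript $Z_2$. The generator $e_j$
changes $h_j$ to $\tilde h_j$ (and its translates accordingly) with
amplitude
\beq
 \delta(h_{j-1},h_{j+1})\,
 \frac{(S_{h_j}S_{\tilde h_j})^{1/2}}{S_{h_{j-1}}},
 \qquad S_h=\sin(\pi h/p).
 \label{rsos}
\eeq
The parity of $h_j-j$ is independent of $j$ and is conserved. It splits the
representation into an even and an odd sector.

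The cluster model has two twisted versions. For a cluster, let $d\ge0$ be
the greatest common divisor of the net numbers of seam crossings of its
closed paths. In $\Zc^{Q_0=1}$ the clusters with $2\nmid d$ have weight $1$,
and in $\Zc^{Q_0=0}$ those with $3\nmid d$ have weight $0$. All other
clusters keep the weight $Q$.%
\footnote{These are the definitions of Ref.~\cite{RJ}. In the language used
there, $d=0$ for a trivial cluster, $d=|i_2|$ for a cluster of
non-degenerate class $(i_1,i_2)$, and $d=1$ for the percolating cluster of a
degenerate configuration.}

Richard and Jacobsen \cite{RJ} showed that for even $p$, and for all $L$,
$N$ and $x$,
\beq
 (Q-1)\big(\Ze(x)-\Zo(x)\big)=\Zc(x)-x^E\Zc(x^{-1}).
 \label{main}
\eeq
Their other main results are
\begin{align}
 \Ze(x)&=x^E\Zo(x^{-1}) && \mbox{for all $p$},\label{parity}\\
 \Ze(x)-\Zo(x)&=(-1)^{p/2+1}\big(\Zet(x)-\Zot(x)\big)
   && \mbox{for even $p$},\label{twist}\\
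 \Zc^{Q_0=1}(x)&=x^E\Zc^{Q_0=1}(x^{-1}) && \mbox{for all $Q$},\label{Q01}\\
 \Ze(x)-\Zo(x)&=-\big(\Zc^{Q_0=0}(x)-x^E\Zc^{Q_0=0}(x^{-1})\big)
   && \mbox{for even $p$},\label{Q00}\\
 \Ze(x)+\Zet(x)&=Z_{\rm spin}(x)+Z_{\rm spin}^{Z_2}(x)
   && \mbox{for $Q=3$}.\label{Q3}
\end{align}
We have corrected a misprint in Eq.~(\ref{Q00}).%
\footnote{In the arXiv version of Ref.~\cite{RJ} the left-hand side reads
$\Ze(x)-x^E\Zo(x^{-1})$, which vanishes by Eq.~(\ref{parity}). The form
given here is the one that follows from their derivation and agrees with
their statement for $Q=3$.}

The proof in Ref.~\cite{RJ} is topological. It starts from Pasquier's
expansion of the height model in clusters \cite{Pasquier}, determines the
shape of the adjacency graph of the clusters, and sums over the heights on
that graph. A toroidal Euler relation then allows the result to be compared
with Eq.~(\ref{FK}), and the twisted models also require the classification
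of loops on the torus by homotopy. More recently, the twisted and untwisted
height models have been decomposed into irreducible Temperley-Lieb modules
\cite{IMD,Ikhlef}. That approach gives much finer information, but it rests
on the representation theory of the affine algebra.

Here we use none of these tools. In section~\ref{sec2} the case $L=1$
suggests a trace identity that is valid in every representation. In
section~\ref{sec3} we prove it from Eq.~(\ref{TL}), read off
Eqs.~(\ref{main})--(\ref{Q00}), and obtain Eq.~(\ref{Q3}) from an explicit
change of basis. Section~\ref{sec4} relates the argument to earlier work.

\section{Transfer matrices of width one}
\label{sec2}

Let a prime denote the substitution $e_j\to e_{j+1}$, which preserves
Eq.~(\ref{TL}). It is the familiar algebraic form of duality: for any $L$,
the matrix $T(x)'$ is $x^{2L}T(x^{-1})$ with the two products in
Eq.~(\ref{TM}) written in the opposite order. Therefore
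\beq
 \Tr\big(T(x)^N\big)'=x^EZ(x^{-1}).
 \label{shift}
\eeq
To compare $Z$ with its dual, we must thus compare $\Tr w$ with $\Tr w'$ for
words $w$ in the generators.

For $L=1$ this is immediate. Under the trace, a word containing both $e_1$
and $e_2$ collapses to a multiple of $(e_1e_2)^k$, and
$\Tr(e_1e_2)^k=\Tr(e_2e_1)^k$. Only the powers of a single generator can
tell $Z$ from its dual, and summing them gives
\beq
 Z(x)-x^EZ(x^{-1})=\frac{\Tr e_2-\Tr e_1}{Q^{1/2}}\;
 Q^{N/2}\Big[(x+Q^{1/2}x^2)^N-(x+Q^{1/2})^N\Big].
 \label{L1}
\eeq
The representation enters only through the first factor. We shall see that
the same is true for every width, with the product of all the even
generators in the place of $e_2$.

\section{Relations between partition functions}
\label{sec3}

\subsection{The trace identity}
\label{sectrace}

Let $P=e_2e_4\cdots e_{2L}$, so that $P'=e_1e_3\cdots e_{2L-1}$ and $P''=P$.
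We claim that for every word $w$ there is a coefficient $m_w$, either zero
or of the form $\pm Q^{n/2}$ with $n\in\mathbb Z$, such that
\beq
 \Tr w-\Tr w'=m_w\,(\Tr P-\Tr P')
 \label{word}
\eeq
in every representation. Whether $m_w$ vanishes, its sign and the exponent
$n$ depend only on $w$ and $L$.

We prove this by induction on the length of $w$. Write $w$ around a circle.
The occurrences of $e_j$, if there are any, cut the circle into open arcs,
which we call $j$-gaps. We call $e_{j-1}$ and $e_{j+1}$ the neighbours of
$e_j$. There are two ways to shorten a word.
\begin{enumerate}
\item[(A)] If $e_j$ is repeated and some $j$-gap contains no neighbour of
$e_j$, delete one of the two letters bounding this gap.
\item[(B)] If $L\ge2$ and exactly one letter of some $j$-gap is a neighbour
of $e_j$, delete that letter.
\end{enumerate}
Let $u$ be the shortened word. In case (A), $e_j$ commutes through the gap,
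so $\Tr w=Q^{1/2}\Tr u$. In case (B) the gap is $y\,e_{j\pm1}z$, where $y$
and $z$ commute with $e_j$, and
\beq
 e_j\,y\,e_{j\pm1}z\,e_j=y\,e_jz=Q^{-1/2}\,e_j\,yz\,e_j .
\eeq
Hence $\Tr w=Q^{-1/2}\Tr u$. This covers the case where $e_j$ occurs only
once, since $\Tr(e_jg\,e_j)=Q^{1/2}\Tr(e_jg)$ for any $g$. The same rule
takes $w'$ to $u'$ with the same factor, so we may put
$m_w=Q^{\pm1/2}m_u$.

Suppose now that neither rule applies. Then
\beq
 \mbox{a $j$-gap that contains one of $e_{j-1}$, $e_{j+1}$ contains both.}
 \label{both}
\eeq
For $L=1$ these two letters coincide. For $L\ge2$ take a shortest
counterexample, say a $j$-gap with $e_{j+1}$ but no $e_{j-1}$. As (B) does
not apply, it contains $e_{j+1}$ twice, and so it contains a $(j+1)$-gap.
This shorter gap has no $e_j$, and it contains $e_{j+2}$ because (A) does
not apply. It is therefore a shorter counterexample, which proves
(\ref{both}). Two cases remain.

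\medskip\noindent
{\em Case 1: no two letters of $w$ are neighbours.} Since (A) does not
apply, $w$ is a product of $r\le L$ distinct commuting generators. If $r=L$,
then $w$ is $P$ or $P'$, and $m_w=\pm1$.

If $r<L$, the word $ww'$ consists of $2r<2L$ distinct letters. Their indices
form maximal runs $j,j+1,\ldots,j+2t-1$, in which $e_j,e_{j+2},\ldots$ come
from $w$ and the others from $w'$. The only neighbour of $e_j$ present is
$e_{j+1}$, so (B) deletes it. Then (B) deletes $e_{j+3}$, and so on, until
only $w$ is left. Starting from the other end of each run leaves $w'$
instead. Thus $\Tr w=Q^{r/2}\Tr(ww')=\Tr w'$, and $m_w=0$.

\medskip\noindent
{\em Case 2: some $e_j$ and $e_{j+1}$ both occur.} Applying (\ref{both}) to
a $(j+1)$-gap containing $e_j$ shows that $e_{j+2}$ occurs, and by iteration
every generator occurs. For every $j$, each $j$-gap now contains a neighbour
of $e_j$: if $e_j$ is repeated this is because (A) does not apply, and
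otherwise the gap is the whole rest of the word. By (\ref{both}) it contains
both neighbours. Hence $e_j$ and $e_{j+1}$ alternate around the circle, and
all generators occur the same number $k\ge1$ of times.

Read $w$ from left to right again, and let $w|_j$ be the word left after
erasing all letters except $e_j$ and $e_{j+1}$. Two words that have the same
restrictions for all $j$ are equal as matrices. Indeed, the first letter of
one can be commuted to the front of the other, and we then repeat with the
remaining letters.

Say that $e_j$ {\em leads} if $w|_j$ begins with $e_j$. Let $a$ be the
subword of $w$ formed by the first occurrence of each leading generator, and
let $b$ be the subword formed by all the other letters. There are four
possibilities for each $j$:
\beq
\begin{array}{cc|ccc}
 e_j\mbox{ leads}\ &\ e_{j+1}\mbox{ leads}\ & w|_j & a|_j & (ba)|_j\\ \hline
 \mbox{yes}&\mbox{yes}&\ (e_je_{j+1})^k\ &\ e_je_{j+1}\ &\ (e_je_{j+1})^k\\
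 \mbox{no} &\mbox{yes}&\ (e_{j+1}e_j)^k\ & e_{j+1}      &\ (e_je_{j+1})^k\\
 \mbox{yes}&\mbox{no} &\ (e_je_{j+1})^k\ & e_j          &\ (e_{j+1}e_j)^k\\
 \mbox{no} &\mbox{no} &\ (e_{j+1}e_j)^k\ & \mbox{empty} &\ (e_{j+1}e_j)^k
\end{array}
\eeq
In each row $a|_j$ is an initial segment of $w|_j$, so $w=ab$. The last
column shows that $(ba)'|_{j+1}=w|_{j+1}$, so also $w=b'a'$. It follows that
$\Tr w'=\Tr(a'b')=\Tr(b'a')=\Tr w$, and $m_w=0$. This completes the proof of
Eq.~(\ref{word}).

\medskip
Now expand $T(x)^N=\sum_w t_w\,w$ in words, and put $\Delta=\sum_w t_wm_w$.
This is a polynomial in $x$ and $Q^{\pm1/2}$ whose coefficients depend only
on $L$ and $N$. By Eqs.~(\ref{shift}) and (\ref{word}), every representation
satisfies
\beq
 Z(x)-x^EZ(x^{-1})=\kappa\,\Delta,
 \qquad \kappa=Q^{-L/2}\,(\Tr P-\Tr P').
 \label{master}
\eeq
It remains to compute the number $\kappa$.

\subsection{RSOS models}

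The relabelling $h_j\to h_{j+1}$ exchanges the two sectors and shifts the
generators by one step. Together with Eq.~(\ref{shift}), this proves
Eq.~(\ref{parity}), with or without the twist. In the even sector the
left-hand side of Eq.~(\ref{master}) is therefore $\Ze(x)-\Zo(x)$, or its
twisted analogue.

By Eq.~(\ref{rsos}), a diagonal entry of $P$ vanishes unless all the heights
$h_{2i-1}$ have a common value $h$, which must satisfy $\sigma(h)=h$. The
entry is then $\prod_{i=1}^L S_{h_{2i}}/S_h$. Since
$S_{h-1}+S_{h+1}=Q^{1/2}S_h$ and $S_0=S_p=0$, its sum over the $h_{2i}$ is
$Q^{L/2}$. The same holds for $P'$ with the sublattices exchanged. In the
even sector, $\kappa$ is thus the number of odd heights fixed by $\sigma$
minus the number of even ones.

Let $p$ be even. The identity fixes $1,\ldots,p-1$, whereas the reflection
fixes only $p/2$. Hence
\beq
 \Ze(x)-\Zo(x)=\Delta,\qquad \Zet(x)-\Zot(x)=(-1)^{p/2+1}\Delta,
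 \label{rsosDelta}
\eeq
which proves Eq.~(\ref{twist}).

\subsection{Cluster models}

In the spin representation $P$ is diagonal. Its entry is $Q^{L/2}$ if all
the spins have a common value fixed by $\sigma$, and zero otherwise. Also
$\Tr P'=Q^{-L/2}Q^L$. Writing $\fix\sigma$ for the number of fixed points of
$\sigma$, we find $\kappa=\fix\sigma-1$.

Expand the twisted spin model as in Eq.~(\ref{FK}). The spins in a cluster
are determined by any one of them, and they are consistent along closed
paths exactly when that spin is fixed by $\sigma^d$. The cluster therefore
has weight $\fix(\sigma^d)$. We obtain $\Zc$ when $\sigma$ is the identity,
$\Zc^{Q_0=1}$ when $Q$ is odd and $\sigma$ is an involution with one fixed
point, and $\Zc^{Q_0=0}$ when $3$ divides $Q$ and $\sigma$ consists of $Q/3$
disjoint $3$-cycles. For these values of $Q$, Eq.~(\ref{master}) gives
respectively
\begin{align}
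 \Zc(x)-x^E\Zc(x^{-1})&=(Q-1)\,\Delta,\nonumber\\
 \Zc^{Q_0=1}(x)-x^E\Zc^{Q_0=1}(x^{-1})&=0,\label{clDelta}\\
 \Zc^{Q_0=0}(x)-x^E\Zc^{Q_0=0}(x^{-1})&=-\Delta.\nonumber
\end{align}
In each line both sides are Laurent polynomials in $Q^{1/2}$. They agree at
infinitely many values, so they agree identically. The second line is
Eq.~(\ref{Q01}). Setting $Q^{1/2}=2\cos(\pi/p)$ in the other two and
comparing with Eq.~(\ref{rsosDelta}) proves Eqs.~(\ref{main}) and
(\ref{Q00}).

\subsection{The three-state model}

We finally prove Eq.~(\ref{Q3}) by showing that its two sides come from
isomorphic representations. Let $p=6$, so that
$S_1:S_2:S_3=1:\sqrt3:2$, and take the direct sum of the untwisted and
twisted even sectors. Encode each triple $(h_{2i-2},h_{2i-1},h_{2i})$ by a
symbol:
\beq
 \alpha:\ 232,\ 434;\qquad \beta:\ 234,\ 432;\qquad \gamma:\ 212,\ 454.
\eeq
The symbols are unchanged by the global reflection $F:h\mapsto6-h$, so they
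have period $L$ in both sectors. A basis state of the direct sum amounts to
a free choice of $h_0\in\{2,4\}$ and of $L$ symbols; it is twisted when the
number of $\beta$'s is odd. In this description $F$ acts on $h_0$ alone.

Let $X_i$ act on the $i$th symbol by exchanging $|\alpha\rangle$ and
$|\beta\rangle$ and annihilating $|\gamma\rangle$. Put $X_{L+1}=X_1$,
$F_L=F$, and $F_i=1$ for $i<L$. Then Eq.~(\ref{rsos}) reads
\begin{align}
 e_{2i-1}&=3^{-1/2}\,\big(|\omega\rangle\langle\omega|\big)_i,\qquad
 |\omega\rangle=\sqrt2\,|\alpha\rangle+|\gamma\rangle,\\
 e_{2i}&=3^{1/2}\Big[(1-X_i^2)(1-X_{i+1}^2)+\tfrac12X_i^2X_{i+1}^2
 +\tfrac12F_iX_iX_{i+1}\Big].
 \label{bracket}
\end{align}
The first term in the bracket accounts for
$h_{2i-1}=h_{2i+1}\in\{1,5\}$. The other two account for
$h_{2i-1}=h_{2i+1}=3$, with $h_{2i}$ respectively kept or reflected. The
factor $F_L$ appears because reflecting $h_{2L}$ also reflects $h_0$.

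Pass to the orthonormal basis
$|{\pm1}\rangle=(|\alpha\rangle\pm|\beta\rangle)/\sqrt2$,
$|0\rangle=|\gamma\rangle$, labelled by the eigenvalue $s_i$ of $X_i$. Then
$|\omega\rangle=|1\rangle+|0\rangle+|{-1}\rangle$, so
$e_{2i-1}=3^{-1/2}J_i$. On either eigenspace of $F$, the bracket in
Eq.~(\ref{bracket}) equals $\delta(s_i,F_is_{i+1})$, with indices taken
modulo $L$. This is the spin representation (\ref{spin}), untwisted for
$F=1$ and twisted by the transposition $s\mapsto-s$ for $F=-1$. Taking the
trace of $T(x)^N$ gives Eq.~(\ref{Q3}).

\section{Discussion}
\label{sec4}

We have recovered all six main identities of Ref.~\cite{RJ}. Four of them
compare the single formula (\ref{master}) in different representations, for
which $\kappa$ takes the values $1$, $(-1)^{p/2+1}$, $Q-1$, $0$ and $-1$.
The argument is short because the traces that cancel are never evaluated.
Only $P$ and $P'$ have to be examined in each model, and a twist then merely
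changes a count of fixed points. Since Eq.~(\ref{word}) holds word by word,
the same reasoning allows a different coupling on every edge.

The techniques of section~\ref{sectrace} have precedents in the study of
Coxeter groups, although no result from that subject was assumed. The
monomials of the affine Temperley-Lieb algebra were analysed by Fan and Green
\cite{FG}, and Green reduced traces in type $E_n$ to products of commuting
generators \cite{Green}. Our division into two cases is close to
P\'etr\'eolle's description of the cyclically fully commutative elements of
affine type $A$ \cite{Petreolle}. The passage from $ab$ to $ba$ is a sequence
of source-to-sink moves, as in Ref.~\cite{CFC}. Al Harbat studied
shift-invariant traces, and observed that for two generators it is enough
that they have equal traces \cite{AlHarbat}; this is the observation behind
Eq.~(\ref{L1}). The change of basis for $Q=3$ is an explicit form of the
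lattice orbifold of Fendley and Ginsparg \cite{FGi}, which relates the $A_5$
and $D_4$ models. Our contribution is the direct proof of Eq.~(\ref{word})
for all widths, and its use to derive the Potts--RSOS relations.

The topological method does supply something that ours leaves open, namely a
geometrical meaning for $\Delta$. The weights computed in Ref.~\cite{RJ} give
$Q\Delta=Z_{\rm 2D}-QZ_{\rm 0D}$, where $Z_{\rm 2D}$ and $Z_{\rm 0D}$ are the
parts of Eq.~(\ref{FK}) in which, respectively, a cluster wraps two
independent cycles and no cluster wraps. This is the critical polynomial of
Jacobsen and Scullard (see Ref.~\cite{Jacobsen}). We did not need this
identification, but combined with Eq.~(\ref{master}) it shows that the
critical polynomial of the square lattice can be computed in any
representation with $\kappa\ne0$.

\end{document}
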